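\documentclass[twocolumn,aps,prb,floatfix]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\head}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\pf}{\smallskip\noindent{\it Proof.}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Effect of electronic shell closing on the position and width \\
of the melting peak of sodium clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations have found that Na$_{58}$ melts about 100~K above Na$_{55}$ and
over a much wider range. They suggest the rule that a cluster melts high when
it is nearly closed both geometrically and electronically. We derive this
rule, and its limits, for a model in which an electronic shell is coupled to a
cluster that softens as it melts. The number of orbitals, the linear
couplings, the electron interaction and the weights of the partly molten
structures are arbitrary. The two closings play different roles:
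(1)~Electronic closing alone makes the specific-heat peak the broadest and
lowest among all fillings of the shell. (2)~If the solid is also geometrically
closed, the closed shell has the highest temperature at every stage of
melting. For independent electrons and uniform softening the one-hole cluster
comes second, and for the $1g$ shell we obtain the order Na$_{58}$,
Na$_{57}$, Na$_{56}$, Na$_{55}$. We give a necessary and sufficient condition
for the rule and a case in which it is reversed. Finally, without any model,
we show that the shift and the broadening caused by an electron are the slope
and the curvature of the mean frontier level as a function of the excess
energy. All results are analytic.
\end{abstract}

\maketitle

\section{Introduction \label{intro}}

The calorimetric measurements of Haberland and co-workers showed that the
melting temperatures of free sodium clusters vary irregularly with
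size.~\cite{Schmidt} Most of this variation follows the packing of the
ions,~\cite{Haberland,AguadoLopez} but the valence electrons matter as well.
Lee and Kanhere~\cite{LK} found by density-functional molecular dynamics that
Na$_{58}$, Na$_{57}$, and Na$_{55}$, which have zero, one, and three holes in
the $1g$ shell, melt at about 375, 350, and 280~K. The specific-heat peaks of
the first two are also much broader. They traced the shift to a network of
short bonds and the width to the unequal strength of the bonds. They concluded
that a cluster melts high when it is near a geometric and an electronic
closing at once. This rule rests on a few clusters, and it does not say how
near is near enough or when it fails.

Electronic effects on melting have since been studied in simulations of
neutral and charged sodium clusters with 39 to 55
atoms,~\cite{Zorriasatein,Ghazi} and by comparing aluminum anions with
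cations.~\cite{Starace} Reference~\onlinecite{Review} reviews the field. It is
also known that liquid clusters with open shells deform,~\cite{Hakkinen} and
that thermal shape fluctuations modify shell energies.~\cite{Yannouleas}
Closest to the present work is the observation of Chacko, Kanhere, and
Blundell~\cite{Chacko} that Na$_{55}$ becomes prolate on melting. They
explained it as a Jahn--Teller distortion which the solid resists and the
liquid allows, and we take this mechanism from them. The melting studies
proceed cluster by cluster. We know of no derivation of the rule, and of no
general result that relates the width of the peak to the filling of the shell.

In this paper we obtain both. Firstly, the energy that holes gain by
distorting the cluster is a convex function of the molten fraction. We prove
that a convex gain always sharpens the specific-heat peak. A closed shell has
no such gain, so it melts most gradually even if all its bonds are equally
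strong. Secondly, when the solid is geometrically closed the gain can only
grow on melting, so the closed shell also melts highest. Both statements are
inequalities for the whole specific-heat curve of a finite cluster, and they
hold for any shell. They are proved within a model, and we supplement them by
exact relations that need none. Section~\ref{model} defines the model,
Sec.~\ref{results} gives the results with their proofs, and Sec.~\ref{summ}
is a summary.

\section{Theoretical Details \label{model}}

We set $k_B=1$ and use the harmonic superposition
approximation.~\cite{Stillinger,Wales} The local minima of the cluster are
grouped into stages with molten fractions $0=m_0<m_1<\dots<m_M=1$, where
$M\ge2$. Stage $j$ has an energy $E_j$, strictly increasing with $j$, and an
arbitrary weight $w_j>0$ that counts its minima and their vibrational
entropy. The partition function is $T^{C_0}Z$, where $C_0$ is the harmonic
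specific heat and
\begin{equation}
Z=\sum_j w_j e^{-E_j/T}.
\end{equation}
The excess energy, entropy, and specific heat are $U=\langle E\rangle$,
$S=U/T+\ln Z$, and
\begin{equation}
c=C-C_0=\frac{dS}{d\ln T}=\frac{{\rm Var}(E)}{T^2}>0 .
\end{equation}

The entropy rises from $\ln w_0$ by a total amount
$\Delta S=\ln(\sum_jw_j/w_0)$, whatever the energies are. We measure the
progress of melting by $u=(S-\ln w_0)/\Delta S\in(0,1)$ and regard $T$ and $c$
as functions of $u$. A broad peak has no sharply defined position, so we
compare the whole function $T(u)$. Its mean is the latent heat divided by the
entropy of melting,
\begin{equation}
\bar T=\int_0^1T(u)\,du=\frac{\langle E\rangle_w-E_0}{\Delta S},
\label{Tbar}
\end{equation}
where $\langle\cdot\rangle_w$ is the average with weights proportional to
$w_j$. The relative width of the peak between $u_1$ and $u_2>u_1$ is
\begin{equation}
\Omega=\ln\frac{T(u_2)}{T(u_1)}=\Delta S\int_{u_1}^{u_2}\frac{du}{c(u)} .
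\label{width}
\end{equation}
Thus a cluster with smaller $c(u)$ at every $u$ has a lower peak, and a
broader one for every choice of $u_1$ and $u_2$.

The electrons occupy a shell of $d\ge2$ spatial orbitals with $k$ holes,
$0\le k\le2d$. For a real symmetric $d\times d$ matrix $X$, let $\hat X$ be
the corresponding one-body operator on the holes. Its largest eigenvalue,
$\sigma_k(X)$, is the sum of the $k$ largest eigenvalues of $X$ when each is
listed twice for spin. The Hamiltonian at molten fraction $m$ is
\begin{equation}
H=E_{\rm b}(m)+\tfrac12\,q\cdot\chi(m)^{-1}q-\hat h(m)-q\cdot\hat V+\hat W .
\label{H}
\end{equation}
Here $q$ is any set of shape coordinates, $\chi>0$ is their compliance matrix,
and $V_\mu$ are their couplings to the shell. The matrix $h$ is the static
field of the ions, and $\hat W$ is any interaction between the holes. The
matrices $h$ and $V_\mu$ are traceless, since a shift of the whole shell can
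be absorbed in the bare energy $E_{\rm b}$. If each molten region costs the
same energy, $E_{\rm b}=Lm$ with $L>0$. If the bonds are unequal and the
weakest melt first, $E_{\rm b}$ is convex.

The energy $E^{(k)}(m)$ of a stage is the minimum of Eq.~(\ref{H}) over $q$
and the $k$-hole states. The electrons are kept in the minimizing state during
the vibrations, so the linear coupling leaves the frequencies unchanged.
Theorem~4 relaxes this approximation. We make three assumptions.

(A1) The field interpolates between its solid and liquid values,
$h(m)=(1-m)h_s+mh_l$, while $V$ and $W$ do not depend on $m$.

(A2) The cluster softens: $v\cdot\chi(m)v$ is nondecreasing and convex in $m$
for every vector $v$. This holds if the compliances of a solid and a softer
liquid are mixed linearly. It also holds if their stiffnesses $K=\chi^{-1}$
are mixed linearly, because
$v\cdot K^{-1}v=\max_q(2v\cdot q-q\cdot Kq)$.

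(A3) The clusters being compared have the same $m_j$ and $w_j$, and for each of
them $E^{(k)}(m_j)$ increases strictly with $j$.

\section{Results and Discussion \label{results}}

We begin with the energies of the stages. For a normalized $k$-hole state
$\psi$, let $f_\mu=\langle\psi|\hat V_\mu|\psi\rangle$ be the force that the
holes exert on the shape. The minimum over $q$ lies at $q=\chi f$. Hence
$E^{(k)}=E_{\rm b}-D_k$, with
\begin{equation}
D_k(m)=\max_\psi\Big[\langle\psi|\hat h(m)-\hat W|\psi\rangle
+\tfrac12 f\cdot\chi(m)f\Big].
\label{D}
\end{equation}
By (A1) and (A2) the bracket is convex in $m$ for each $\psi$. A maximum of
convex functions is convex, so {\it $D_k$ is convex in $m$}. A closed shell
exerts no force, and $D_0=0$. (Likewise $D_{2d}$ is constant.)

For the clusters below Na$_{58}$ we shall also need the $1g$ shell, $d=9$,
under ellipsoidal deformations.~\cite{Clemenger} The coupling is
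$q\cdot V=\sum_{ij}\alpha_{ij}\ell_i\ell_j$, where $\ell_i$ are the angular
momentum matrices, $\alpha$ is symmetric and traceless, and
$|q|^2={\rm tr}\,\alpha^2/6$. For $|q|=1$, in the principal axes,
\begin{equation}
q\cdot V=(3\ell_z^2-20)\cos\gamma
+\tfrac{\sqrt3}{2}(\ell_+^2+\ell_-^2)\sin\gamma ,
\end{equation}
with $\gamma=0$ for a prolate shape. This is an asymmetric top,~\cite{King}
which splits into blocks of dimensions 3, 2, 2, 2. On the even combinations of
$\ell_z=\pm4,\pm2,0$ it is tridiagonal, with diagonal
$(28,-8,-20)\cos\gamma$ and off-diagonal $(\sqrt{84},\sqrt{540})\sin\gamma$.
The odd combinations give the upper $2\times2$ part of the same matrix, and
cyclic permutation of the axes gives the other two blocks. The eigenvalues are
therefore
\begin{gather}
\text{the roots of }\ \lambda^3-624\lambda=4480\cos3\gamma ,\\
10\kappa_i\pm\sqrt{84+240\kappa_i^2},\qquad i=1,2,3,
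\end{gather}
where $\kappa_i=\cos(\gamma-2\pi i/3)$.

The left side of the cubic increases for $\lambda>15$ and equals $-4480$ at 20
and $4480$ at 28. Its largest root thus lies in $[20,28]$. Each of the three
pairs has one positive member, which is at most 28. At least one $\kappa_i$ is
$\ge1/2$, and that member is at least 17. For every shape the ordered levels
then satisfy
\begin{equation}
20\le\lambda_1\le28,\qquad \lambda_2\ge17,\qquad \lambda_4>0 ,
\label{levels}
\end{equation}
and $\lambda_1=\lambda_2=28$ for the prolate shape.

We now turn to the specific heat. The following comparison holds for any two
spectra with the same weights. It uses the sign-change method of Karlin and
Novikoff.~\cite{Karlin}

\head{Theorem 1}
{\it Let $E_j$ and $E'_j$ be strictly increasing, and put
$r_j=(E'_j-E'_{j-1})/(E_j-E_{j-1})$.

(a) For all $u$, $\min_jr_j\le T'(u)/T(u)\le\max_jr_j$. The ratio tends to
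$r_1$ as $u\to0$.

(b) If $r_j$ is nonincreasing, then $c'(u)\ge c(u)$ for all $u$, strictly
unless $r_j$ is constant. Moreover $0\le\Omega-\Omega'\le\ln(r_1/r_M)$.

(c) If $r_j<r_{j+1}$ for some $j$, there are weights for which
$c'(u)<c(u)$ at some $u$.}

\pf Fix $u$ and put $s_j=E_j/T+\ln Z$. Then
\begin{gather*}
\sum_jw_je^{-s_j}=1,\qquad \sum_jw_js_je^{-s_j}=S,\\
\sum_jw_j(s_j-S)^2e^{-s_j}=c .
\end{gather*}
With $\theta$ the step function, it follows that
\begin{equation}
\rho(t)=e^{-t}\sum_jw_j\,\theta(t-s_j)
\end{equation}
is a probability density with mean $S+1$ and variance $c+1$. Define $s'_j$ and
$\rho'$ in the same way at the temperature $T'(u)$. The entropies are equal,
so $\rho'-\rho$ is orthogonal to 1 and to $t$. It therefore either vanishes or
changes sign at least twice.

Let $\delta_j=s'_j-s_j$. The $j$th term of $\rho'-\rho$ is positive on
$[s'_j,s_j)$ if $\delta_j<0$, negative on $[s_j,s'_j)$ if $\delta_j>0$, and
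zero elsewhere. Both $s_j$ and $s'_j$ increase with $j$. Intervals of opposite
sign are therefore disjoint and appear in the order of their indices. So
$\rho'-\rho$ has the same sequence of signs as $-\delta_j$. The increments of
$\delta_j$ are
\begin{equation}
\delta_j-\delta_{j-1}=\frac{E_j-E_{j-1}}{T'}\Big(r_j-\frac{T'}{T}\Big).
\label{incr}
\end{equation}
If all $\delta_j$ vanish, every $r_j$ equals $T'/T$ and $c'=c$. Otherwise
$\delta_j$ changes sign at least twice, so its increments take both signs.
This gives the bounds in (a). At low temperature
$\ln(S-\ln w_0)\sim-(E_1-E_0)/T$, which gives the limit.

If $r_j$ is nonincreasing, Eq.~(\ref{incr}) shows that $\delta_j$ first rises
and then falls. Unless it vanishes, its signs must be $(-,+,-)$. Those of
$\rho'-\rho$ are then $(+,-,+)$, with changes at some $t_1<t_2$. By the
orthogonality,
\begin{equation}
c'-c=\int(t-t_1)(t-t_2)\,[\rho'(t)-\rho(t)]\,dt>0 .
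\end{equation}
The bounds on $\Omega-\Omega'$ follow from Eq.~(\ref{width}) and (a).

For (c), keep only the levels $j-1$, $j$, $j+1$ and apply (b) with the two
spectra exchanged. By continuity, the strict inequality at a fixed $S$
survives when the other levels are given small positive weights. \done

Applied to Eq.~(\ref{D}), this separates the roles of the two closings. A
subscript on $T$ or $c$ gives the number of holes.

\head{Theorem 2}
{\it Assume (A1)--(A3), and let the cluster with $k$ holes have
$E_{\rm b}=Lm$.

(a) Let the closed-shell cluster have any increasing convex $E_{\rm b}$. Then
\begin{equation}
c_0(u)\le c_k(u)\quad\text{for all } u .
\end{equation}
The inequality is strict unless both this $E_{\rm b}$ and $D_k$ are affine on
the points $m_j$.

(b) Let both clusters have $E_{\rm b}=Lm$. Then
\begin{equation}
\bar T_0-\bar T_k=\frac{\langle D_k\rangle_w-D_k(0)}{\Delta S},
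\label{shift}
\end{equation}
and $T_0(u)\ge T_k(u)$ for all $u$ if and only if $D_k(m_1)\ge D_k(0)$.

(c) The condition in (b) holds for every $k$ if $h_l$ is a quadrupole field
and the solid is geometrically closed. By this we mean that $h_s=0$ and that
$H$ at $m=0$ has icosahedral symmetry.}

\pf Take the closed shell as the unprimed spectrum. Then $r_j$ is the slope of
$Lm-D_k$ on $[m_{j-1},m_j]$ divided by the slope of the closed-shell
$E_{\rm b}$. The numerator is positive and nonincreasing, and the denominator
is positive and nondecreasing. Theorem~1(b) gives (a).

Equation~(\ref{shift}) is Eq.~(\ref{Tbar}). The largest $r_j$ is $r_1$, so
Theorem~1(a) shows that $T_0\ge T_k$ everywhere exactly when $r_1\le1$. This
is the stated condition.

For (c), let $\psi$ maximize Eq.~(\ref{D}) at $m=0$. All its images under the
icosahedral rotations are also maximizers. No nonzero quadrupole is invariant
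under this group, so $\langle\hat h_l\rangle$ averages to zero over the
images. Choose one with $\langle\hat h_l\rangle\ge0$ as a trial state at $m$.
Then
\begin{equation*}
D_k(m)-D_k(0)\ge m\langle\hat h_l\rangle
+\tfrac12f\cdot[\chi(m)-\chi(0)]f ,
\end{equation*}
which is nonnegative by (A2). \done

Part (a) identifies two independent causes of a broad peak. One is a convex
$E_{\rm b}$, which is the unequal bond strength proposed in
Ref.~\onlinecite{LK}. The other is the absence of holes. In an open shell,
each region that melts lets the holes distort the cluster further, and this
favors the melting of the next region. The effect is analogous to the
sharpening of a magnetic transition in a compressible lattice.~\cite{Bean} A
closed shell lacks this feedback.

Equation~(\ref{shift}) also gives a meaning to ``nearly closed.'' A residual
field $h_s$ changes $D_k(m)$ by at most $(1-m)k\|h_s\|$. The closed shell
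therefore keeps the higher $\bar T$ as long as $2k\|h_s\|$ is less than the
value of $\langle D_k\rangle_w-D_k(0)$ at $h_s=0$. Icosahedral symmetry
removes all multipoles of $h_s$ below rank six. In the $1g$ shell only one
splitting remains, between a fourfold and a fivefold level.

Next we order the open shells among themselves. We write $k\prec k'$ if
$T_k(u)>T_{k'}(u)$ and $c_k(u)<c_{k'}(u)$ for all $u$. This says that the
cluster with $k$ holes melts both higher and more gradually.

\head{Theorem 3}
{\it Assume (A3), $E_{\rm b}=Lm$, $W=0$, and $V\ne0$. Let $\chi(m)$ be
$\eta(m)$ times the unit matrix, with $\eta$ increasing and strictly convex.

(a) For any shell and any couplings, with $h=0$, we have $0\prec1\prec k$ for
all $2\le k\le2d-2$.

(b) For the ellipsoidal $1g$ shell with $h=0$, we have
$0\prec1\prec2\prec\dots\prec8$.

(c) In the same shell, let $h=a(m)(3\ell_z^2-20)/28$ be a static prolate
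field, where $a(m)=(1-m)a_s+ma_l$ and $a_s,a_l\ge0$. Put $b=392\,\eta$. For
$k\le4$,
\begin{equation}
\bar T_0-\bar T_k=\frac{k\langle m\rangle_w(a_l-a_s)
+k^2[\langle b\rangle_w-b(0)]}{\Delta S}.
\label{ladder}
\end{equation}
For all $a_s$ and $a_l$ we have $c_0<c_1<\dots<c_4$. If $a_l\ge a_s$, then
$0\prec1\prec\dots\prec4$.}

\pf For $h=0$,
\begin{equation*}
D_k=\max_q\Big[\sigma_k(q\cdot V)-\frac{|q|^2}{2\eta}\Big]
=\tfrac12G_k^2\,\eta ,
\end{equation*}
where $G_k=\max_{|q|=1}\sigma_k(q\cdot V)\ge0$. Let $B_j$ be the slope of
$\eta/2$ on $[m_{j-1},m_j]$. It is positive and strictly increasing. If
$G_{k'}>G_k$, then $r_j=(L-G_{k'}^2B_j)/(L-G_k^2B_j)$ is less than one and
strictly decreasing. Theorem~1 then gives $k\prec k'$, so it remains to order
the $G_k$.

Clearly $G_0=0<G_1$. For a traceless matrix, $\sigma_k$ is concave in $k$,
with $\sigma_2=2\sigma_1$ and $\sigma_{2d}=0$. Hence
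$G_k\ge G_1(2d-k)/(d-1)>G_1$ for $2\le k\le d$. Also
$\sigma_{2d-k}(X)=\sigma_k(-X)$, so $G_{2d-k}=G_k$. This proves (a). In the
$1g$ shell, Eq.~(\ref{levels}) gives
$\sigma_k-\sigma_{k-1}=\lambda_{\lceil k/2\rceil}>0$ for $k\le8$ and every
shape. This proves (b).

For (c), Eq.~(\ref{levels}) gives $\sigma_k(h+q\cdot V)\le k(a+28|q|)$. For
$k\le4$ equality holds when $q$ is prolate along $z$. Maximizing over $|q|$
gives $D_k=ka+k^2b$, and Eq.~(\ref{ladder}) follows. Put $A=a_l-a_s$, and now
let $B_j$ be the slope of $b$. Between $k$ and $k+1$ holes,
\begin{equation*}
r_j=\frac{L-(k+1)A-(k+1)^2B_j}{L-kA-k^2B_j}.
\end{equation*}
Its derivative with respect to $B_j$ has the sign of $k(k+1)A-(2k+1)L$. This
is negative, because (A3) requires $(k+1)A<L$. So $r_j$ is strictly
decreasing, and it is less than one if $A\ge0$. Theorem~1 completes the
proof. \done

Part (a) shows why a nearly closed electronic shell comes next after a closed
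one, whatever the couplings. Part (b) contains the order of melting
temperatures found for Na$_{58}$, Na$_{57}$, and Na$_{55}$, and it places
Na$_{56}$ between the last two. Part (c) shows that the geometric condition
cannot be dropped. If the solid is sufficiently more deformed than the liquid,
Eq.~(\ref{ladder}) is negative for $k=1$. The rule is then reversed, and the
highest melting temperature lies away from the electronic magic number. The
closed shell still has the broadest peak.

We can compare these results with published numbers. The latent heats and
melting temperatures of Ref.~\onlinecite{LK} give $\Delta S=3.1$, $2.6$, and
$2.75$~meV/K for Na$_{58}$, Na$_{57}$, and Na$_{55}$. These lie within about
10\% of their mean, as (A3) would require. For $a_l\ge a_s$,
Eq.~(\ref{ladder}) predicts, with no adjustable parameter,
\begin{equation}
3\le\frac{\bar T_0-\bar T_3}{\bar T_0-\bar T_1}\le9 .
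\end{equation}
The simulated peak positions give $95/25=3.8$.

A rough estimate shows that the mechanism is large enough. In a hard-wall
spheroid with semiaxes $Re^{\zeta}$ and $Re^{-\zeta/2}$, a $1g$ level with
$|\ell_z|=4$ and kinetic energy $\epsilon\approx3$~eV rises by
$-2\epsilon\zeta\langle P_2\rangle=8\epsilon\zeta/11$. Liquid Na$_{55}$ has
the deformation parameter~\cite{Chacko}
$\varepsilon_{def}=e^{3\zeta}\approx1.6$, which gives 0.34~eV per hole. Half
of the gain is spent on elastic energy, leaving about 0.5~eV for three holes.
This corresponds to about 180~K, twice the simulated shift.

The agreement should not be taken as quantitative. Simulated melting
temperatures of this kind have statistical errors of about 8\%.~\cite{Chacko}
Fitting Eq.~(\ref{ladder}) to the three of them gives 318~K for two holes and
235~K for four. The first is close to the 325~K measured for Na$_{57}^+$, but
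the second is well below the 290~K measured for
Na$_{55}^+$.~\cite{LK,Chacko} The model leaves out the special packing
stability of 55 ions, since it assigns the same $L$ and $w_j$ to all sizes.
For the same reason it does not apply to Na$_{50}$, which has a disordered
ground state and a very broad peak.~\cite{LK}

So far the shape has been allowed only harmonic vibrations about its minimum.
This is inaccurate when the Jahn--Teller energy is comparable to $T$. We
therefore integrate exactly over all five ellipsoidal coordinates on the
lowest adiabatic surface. In the setting of Theorem~3(b), the probability of
stage $j$ becomes
\begin{gather}
p_j^{(k)}\propto w_j\,e^{-Lm_j/T}\,z_k\big(\sqrt{\eta(m_j)/T}\,\big),\\
z_k(t)=\big\langle e^{\,t\,\sigma_k(\xi\cdot V)}\big\rangle_\xi ,
\end{gather}
where $\xi$ is a standard Gaussian vector with five components.

\head{Theorem 4}
{\it (a) At every temperature and for every $j\ge1$, the probability that
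$m\ge m_j$ increases strictly along $k=0,1,2,3$.

(b) Let $\sqrt\eta$ be convex, as it is when stiffnesses are mixed linearly.
Among all fillings, taken at temperatures with equal $\langle m\rangle$, the
closed shell has the smallest variance of $m$.}

\pf The length and direction of $\xi$ are independent. Hence $z_k(t)$ is the
average of $\Phi(t\sigma_k)$ over unit vectors, where
$\Phi(y)=\langle e^{y|\xi|}\rangle$. It follows that $t\,d\ln z_k/dt$ is a
weighted average of $\Gamma(t\sigma_k)$, with $\Gamma(y)=y\,d\ln\Phi/dy$. The
function $\ln\Phi$ is convex and increasing, so $\Gamma$ is strictly
increasing for $y\ge0$. By Eq.~(\ref{levels}), on unit vectors,
\begin{equation*}
\sigma_0=0,\quad 20\le\sigma_1\le28,\quad 40\le\sigma_2\le56,\quad
\sigma_3\ge57 .
\end{equation*}
These ranges do not overlap. Thus $z_{k+1}/z_k$ increases strictly with $t$
for $k=0,1,2$, and $p_j^{(k+1)}/p_j^{(k)}$ increases strictly with $j$. The
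difference of the two distributions changes sign once, from negative to
positive, which proves (a).

The function $\ln z_k$ is convex in $t$, and nondecreasing because
$\sigma_k\ge0$. So $\ln(p_j^{(k)}/p_j^{(0)})$ is convex in $m_j$, even when
the two temperatures differ. Unless the distributions coincide, their
difference is negative on a single block of consecutive stages, from $m_-$ to
$m_+$. The means are equal, so the difference of the variances is
$\sum_j(m_j-m_-)(m_j-m_+)(p_j^{(k)}-p_j^{(0)})$. Every term is nonnegative.
\done

At a given $\langle m\rangle$, the variance is largest for all-or-none melting.
Part (b) therefore says that the closed shell is the furthest from a two-state
transition.

Finally we drop the model and consider the temperature dependence of the
eigenvalues. Take a fixed number of classical nuclei in a finite box, on a
Born--Oppenheimer surface $E_x({\bf R})$ with electron number $x$. Between
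integers we may interpolate linearly,~\cite{Perdew} so that
$-\partial_xE_x$ is the vertical ionization energy. Alternatively we may use
fractional Kohn--Sham occupations. Then $\partial_xE_x$ is the eigenvalue of
the level being filled, by Janak's theorem.~\cite{Janak} In both cases put
$\mu=\langle\partial_xE_x\rangle$. Let $F$ be the canonical free energy plus
$C_0T\ln T$, for any constant $C_0$. Define $S=-\partial_TF$, $U=F+TS$, and
$c=\partial_TU=C-C_0$.

\head{Theorem 5}
{\it Wherever $F$ is smooth and $c>0$,
\begin{align}
\Big(\frac{\partial\ln T}{\partial x}\Big)_S
&=\Big(\frac{\partial\mu}{\partial U}\Big)_x ,\label{exact1}\\
\Big(\frac{\partial c^{-1}}{\partial x}\Big)_S
&=T\Big(\frac{\partial^2\mu}{\partial U^2}\Big)_x .\label{exact2}
\end{align}
At a shell closing $\mu$ jumps by the mean gap $g(U)$. The left sides then
jump by $dg/dU$ and $T\,d^2g/dU^2$.}

\pf Differentiating the partition function gives $\partial_xF=\mu$, so
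$dU=T\,dS+\mu\,dx$. The Maxwell relation
$(\partial_xT)_S=(\partial_S\mu)_x$, together with $\partial_S=T\partial_U$ at
fixed $x$, gives Eq.~(\ref{exact1}). Since $c^{-1}=(\partial_S\ln T)_x$, one
more derivative with respect to $S$ gives Eq.~(\ref{exact2}). At integer $x$
the ensemble is the same from both sides, and only $\mu$ is discontinuous.
\done

Here $g$ is the fundamental gap for the linear interpolation. In the
local-density approximation it is the gap between the highest occupied and
lowest unoccupied levels. By Eq.~(\ref{exact1}), the melting temperature has a
peak-shaped kink at the closing where the gap shrinks on heating. The kink is
a maximum if the occupied level rises and the empty one falls. By
Eq.~(\ref{exact2}), the width has a peak-shaped kink where $g(U)$ is concave,
that is, where the gap survives the early stages and collapses late.

For the mean temperature between two entropies,
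$\bar T=(U_2-U_1)/(S_2-S_1)$, the jump in $\partial_x\bar T$ is exactly
$(g_2-g_1)/(S_2-S_1)$. The simulations of Ref.~\onlinecite{LK} show that the
gap of Na$_{58}$ closes on melting. This fact alone implies a peak-shaped
kink, with no reference to bond lengths. Its size is about 35~K per electron
for each 0.1~eV of gap lost.

\section{Summary \label{summ}}

We have derived the rule that a doubly closed cluster melts high, together
with the conditions under which it holds, for an electronic shell coupled to a
softening cluster. Electronic closing by itself gives the broadest
specific-heat peak among all fillings, and unequal bond strengths broaden it
further. Geometric closing ensures that the closed shell also melts highest.
Without it the order can be reversed. For the $1g$ shell we obtain the order
Na$_{58}$, Na$_{57}$, Na$_{56}$, Na$_{55}$, and it survives the full thermal
fluctuations of the ellipsoidal shape.

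Theorems~2--4 compare clusters with a common set of ionic structures. They do
not give absolute melting temperatures, and they order $T(u)$ rather than the
position of the maximum of $c$. Theorems~1 and 5 do not depend on the
electronic model. The cleanest test would be calorimetry of Na$_{57}^-$ and
Na$_{57}^+$, which have the same ions and zero and two holes. If the
assumptions hold, the anion melts more gradually, and also higher when the
condition of Theorem~2(b) is met. Ionization thresholds have recently been
followed through the melting of larger sodium particles,~\cite{Haridy} and
size-selected measurements of that kind would supply the right sides of
Eqs.~(\ref{exact1}) and (\ref{exact2}).

\end{document}
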